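# Socle degrees of Frobenius powers and free modules over a truncated polynomial ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R=P/(f_1,\dots,f_c)$ be a graded complete intersection over a field $k$ of characteristic $p>0$, and let $S=R/J$ be a graded artinian quotient. Kustin and Vraciu proved that the socle degrees of a single Frobenius power of $J$, compared with those of $J$, decide whether $\operatorname{pd}_RS$ is finite. We give a short, self-contained proof. Each of the four conditions in their theorem says that one module of finite length is free over $k[t_1,\dots,t_c]/(t_1^q,\dots,t_c^q)$. The proof does not use canonical modules, linkage, or the theorems of Peskine–Szpiro and Avramov–Miller.

---

Fix a field $k$ of characteristic $p>0$, a graded $k$-algebra $R$, and a homogeneous ideal $J$ with $R/J$ artinian and non-zero. For $q=p^e$, the $q^{\text{th}}$ powers of the elements of $J$ generate the Frobenius power $J^{[q]}$. The *socle degrees* of $R/J$ are the degrees, listed with multiplicity, of a homogeneous basis of its socle. When $R$ is Gorenstein and $J$ has finite projective dimension, the socle degrees of $R/J$ determine those of $R/J^{[q]}$ by a linear formula.

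**Question.** *Why should this formula, for one value of $q$, force the projective dimension to be finite?*

Kustin and Vraciu [6] proved that it does so over a complete intersection. Here is their result.

**Theorem.** *Let $P$ be a positively graded polynomial ring over a field $k$ of characteristic $p>0$, let $C$ be an ideal generated by a homogeneous regular sequence, and let $R=P/C$ have $a$-invariant $a$. Let $J$ be a homogeneous ideal of $R$ that is primary to the irrelevant ideal, $d_1,\dots,d_\ell$ be the socle degrees of $R/J$, and $I$ be an ideal of $P$ with $IR=J$. For each $q=p^e$ with $e\ge1$, these four conditions are equivalent:*

**(a)** $\operatorname{pd}_RR/J<\infty$;

**(b)** *the socle degrees of $R/J^{[q]}$ are the $\ell$ numbers $qd_i-(q-1)a$;*

**(c)** $(C+I)^{[q]}:(C^{[q]}:C)=C+I^{[q]}$;

**(d)** $I^{[q]}\cap C=(I\cap C)^{[q]}+CI^{[q]}$.

The argument of [6] is the only earlier proof that we know. It obtains (a)$\Rightarrow$(b) from the theorem of Peskine and Szpiro [9]. For (b)$\Rightarrow$(c), it translates socle degrees into generator degrees of a Tor module of a canonical module, runs two nested inductions, and returns to ideals by linkage and a double complex. Another induction gives (d). Finally, (d)$\Rightarrow$(a) is the rigidity theorem of Avramov and Miller [2]. Dutta's shorter proof [4] of that theorem passes to all higher Frobenius powers and then applies a theorem of Herzog [5].

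We use none of these results. Instead we compare each condition with a fifth one. Let $f_1,\dots,f_c$ be the regular sequence, and let $t_i$ act as $f_i$.

**(e)** *The module $P/(C+I)^{[q]}$ is free over $k[t_1,\dots,t_c]/(t_1^q,\dots,t_c^q)$.*

Conditions (c) and (d) turn out to be two ordinary tests for freeness. Condition (b) is settled by a dimension count in one degree. Condition (a) is settled by Hilbert's syzygy theorem and an elementary change of rings.

Several ingredients come from earlier work. The element $(f_1\cdots f_c)^{q-1}$, and the idea of letting degrees force a natural map to be bijective, are from [6]. Passing from $R$ to $P/C^{[q]}$ along a flat map is the starting point of [4]; see also [7]. Lemma 2.1 is a classical result of Nagata, and Lemma 3.1 is a standard device from the representation theory of $p$-groups. We prove both. Our contribution is condition (e), together with the arguments for Propositions 2.2 and 4.1.

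## 1. Preliminary notions.

A *graded $k$-algebra* is a finitely generated, non-negatively graded $k$-algebra $B$ with $B_0=k$. Its irrelevant ideal is $\mathfrak m_B$. Modules are graded and bounded below, and $|v|$ is the degree of a homogeneous element $v$. Such a module $M$ has a minimal free resolution, so $M$ is free exactly when $\operatorname{Tor}_1^B(M,k)=0$.

Write $P=k[x_1,\dots,x_n]$ and $C=(f_1,\dots,f_c)$. The only fact we need about the $a$-invariant is its value, $a=\sum|f_i|-\sum|x_j|$; see [3, Section 3.6].

Let $F$ be base change along the map $P\to P$, $r\mapsto r^q$, graded so that $F(P(-d))=P(-qd)$. This functor raises the entries of a matrix to the power $q$, and $F(P/\mathfrak a)=P/\mathfrak a^{[q]}$. It is exact, because $P$ is free over its subring $k^q[x_1^q,\dots,x_n^q]$. Hence, for ideals $\mathfrak a$ and $\mathfrak b$ of $P$,
$$(\mathfrak a\cap\mathfrak b)^{[q]}=\mathfrak a^{[q]}\cap\mathfrak b^{[q]}\quad\text{and}\quad(\mathfrak a:\mathfrak b)^{[q]}=\mathfrak a^{[q]}:\mathfrak b^{[q]}.\tag{1.1}$$

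**Notation 1.2.** In the setting of the Theorem, put
$$L=C+I,\qquad S=R/J=P/L,\qquad R'=F(R)=P/C^{[q]},\qquad N=F(S)=P/L^{[q]}.$$
Then $N$ is an $R'$-module of finite length, and $N/CN=R/J^{[q]}$. Put
$$A=k[t_1,\dots,t_c]/(t_1^q,\dots,t_c^q),\quad\text{with } |t_i|=|f_i|,$$
and make $R'$ an $A$-algebra by $t_i\mapsto f_i$. Thus $\mathfrak m_AN=CN$, and (e) says that $N$ is free over $A$. The element $\tau=(t_1\cdots t_c)^{q-1}$ of $A$ acts on $R'$ as $y=(f_1\cdots f_c)^{q-1}$. Let $s=|\tau|=(q-1)\sum|f_i|$.

The ring $A$ is artinian, and its socle is $A_{\ge s}=k\tau$. In particular, $A$ is self-injective, so free $A$-modules are injective. The monomial basis of $A$ shows that every free $A$-module $U$ satisfies
$$0:_U\mathfrak m_A=\tau U\quad\text{and}\quad 0:_U\tau=\mathfrak m_AU.\tag{1.3}$$

**Observation 1.4.** *The $A$-module $R'$ is free, and $C^{[q]}:C=C^{[q]}+(y)$.*

*Proof.* View $P$ as a module over $B=k[t_1,\dots,t_c]$ by $t_i\mapsto f_i$. The module $\operatorname{Tor}_1^B(P,k)$ is the first Koszul homology of a regular sequence, so it is zero. Thus $P$ is free over $B$, and $R'=P\otimes_BA$ is free over $A$. Now take $U=R'$ in (1.3). ∎

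**Observation 1.5.** *The socle degrees of $N$ are $qd_i-(q-1)a+s$, for $1\le i\le\ell$.*

*Proof.* Apply $F$ to $(L:\mathfrak m_P)/L\cong\bigoplus_ik(-d_i)$ and use (1.1) to get
$$0:_N\mathfrak m_P^{[q]}\;\cong\;\bigoplus_i\,(P/\mathfrak m_P^{[q]})(-qd_i).$$
The module on the left has the same socle as $N$. The socle of $P/\mathfrak m_P^{[q]}$ is spanned by $(x_1\cdots x_n)^{q-1}$, which has degree $(q-1)\sum|x_j|=s-(q-1)a$. ∎

**The plan of the proof 1.6.** We prove (a)$\Leftrightarrow$(e) in Proposition 2.2, (c)$\Leftrightarrow$(e)$\Leftrightarrow$(d) in Proposition 3.3, and (b)$\Leftrightarrow$(e) in Proposition 4.1. Together, these three statements prove the Theorem. Sections 3 and 4 do not depend on Section 2.

## 2. Finite projective dimension is freeness over $A$.

The first result is due to Nagata; see [8, §27] or [1, Section 2.2].

**Lemma 2.1.** *Let $Q$ be a graded $k$-algebra, $z\in\mathfrak m_Q\setminus\mathfrak m_Q^2$ be a homogeneous non-zerodivisor, and $M$ be a finitely generated $Q/(z)$-module. If $\operatorname{pd}_QM$ is finite, then so is $\operatorname{pd}_{Q/(z)}M$.*

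*Proof.* Since $\operatorname{pd}_QQ/(z)=1$, a first syzygy $M'$ of $M$ over $Q/(z)$ satisfies $\operatorname{pd}_QM'\le\max\{1,\operatorname{pd}_QM-1\}$. After replacing $M$ by a high syzygy, we may therefore write $M=G_0/G_1$, where $G_1\subseteq\mathfrak m_QG_0$ and both $G_i$ are finite free $Q$-modules. Note that $zG_0\subseteq G_1$. The composition
$$G_0/\mathfrak m_QG_0\xrightarrow{\ z\ }G_1/\mathfrak m_QG_1\longrightarrow\mathfrak m_QG_0/\mathfrak m_Q^2G_0$$
is injective, because $z\notin\mathfrak m_Q^2$. As $\operatorname{rank}G_1\le\operatorname{rank}G_0$, the first map is bijective. By Nakayama's lemma, $G_1=zG_0$, so $M$ is free over $Q/(z)$. ∎

**Proposition 2.2.** *In Notation 1.2, $\operatorname{pd}_RS$ is finite if and only if $N$ is free over $A$.*

*Proof.* The exact functor $F$ carries the minimal $R$-free resolution of $S$ to the minimal $R'$-free resolution of $N$. Thus $\operatorname{pd}_RS=\operatorname{pd}_{R'}N$.

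Suppose that this number is finite. By Observation 1.4, $N$ has a finite resolution by free $A$-modules. These modules are injective, so the resolution splits and $N$ is free.

Conversely, suppose that $N$ is free over $A$. Put
$$Q=A[x_1,\dots,x_n]=P[t_1,\dots,t_c]/(t_1^q,\dots,t_c^q)\quad\text{and}\quad z_i=t_i-f_i.$$
Then $R'=Q/(z_1,\dots,z_c)$ as an $A$-algebra, so $N$ is a $Q$-module. Let $\mathbb G$ be its minimal $Q$-free resolution. Both $N$ and the terms of $\mathbb G$ are free over $A$, so $\mathbb G\otimes_Ak$ is a minimal free resolution over $Q\otimes_Ak=P$. It is finite by Hilbert's syzygy theorem. Hence $\operatorname{pd}_QN<\infty$.

It remains to apply Lemma 2.1 to $z_1,\dots,z_c$ in turn. For $0\le i<c$, the ring
$$Q_i=Q/(z_1,\dots,z_i)=P[t_{i+1},\dots,t_c]/(f_1^q,\dots,f_i^q,\,t_{i+1}^q,\dots,t_c^q)$$
is free over $P/(f_1^q,\dots,f_i^q)$. So $z_{i+1}^q=-f_{i+1}^q$ is a non-zerodivisor on $Q_i$, and hence so is $z_{i+1}$. Setting every $x_j$ equal to zero sends $z_{i+1}$ to the element $t_{i+1}$ of $k[t_{i+1},\dots,t_c]/(t_{i+1}^q,\dots,t_c^q)$. Since $q\ge2$, this shows that $z_{i+1}\notin\mathfrak m_{Q_i}^2$. The lemma therefore applies at every step, and $\operatorname{pd}_{R'}N<\infty$. ∎

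## 3. We express freeness in terms of ideals.

Because $yC\subseteq C^{[q]}$, multiplication by $y$ defines a $P$-linear map of degree zero
$$\mu\colon\overline N\longrightarrow N,\qquad\text{where }\ \overline N=(N/CN)(-s)=(R/J^{[q]})(-s).$$
As a map of $A$-modules, $\mu$ is multiplication by $\tau$.

**Lemma 3.1.** *There is a decomposition $N=U\oplus V$ of graded $A$-modules with $U$ free and $\tau V=0$. For this decomposition,*
$$\ker\mu=(V/\mathfrak m_AV)(-s).\tag{3.2}$$
*In particular, $N$ is free over $A$ if and only if $\mu$ is injective.*

*Proof.* Pick homogeneous elements $u_1,\dots,u_r$ of $N$ such that $\tau u_1,\dots,\tau u_r$ is a $k$-basis of $\tau N$. The map $\bigoplus A(-|u_i|)\to N$ that they define is injective on the socle, and hence injective. Its image $U$ is an injective $A$-module, so there is a retraction $N\to U$. Let $V$ be the kernel of the degree zero component of this retraction. Then $N=U\oplus V$, and $\tau V\subseteq V\cap\tau N=V\cap\tau U=0$.

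By (1.3), $\mu$ is injective on the summand of $\overline N$ that comes from $U$, and it vanishes on the summand that comes from $V$. This gives (3.2). If $\mu$ is injective, then $V=0$ by Nakayama's lemma, so $N$ is free. The converse is (1.3). ∎

**Proposition 3.3.** *Each of the conditions (c) and (d) holds if and only if $N$ is free over $A$.*

*Proof.* By Observation 1.4, the left side of (c) is $L^{[q]}:y$. The right side is $C+L^{[q]}$. So (c) says that $\mu$ is injective, and Lemma 3.1 applies.

For (d), tensor the sequence $0\to L^{[q]}/C^{[q]}\to R'\to N\to0$ with $k$ over $A$. Since $R'$ is free and $L^{[q]}=I^{[q]}+C^{[q]}$, we find
$$\operatorname{Tor}_1^A(N,k)=\frac{L^{[q]}\cap C}{CL^{[q]}+C^{[q]}}=\frac{(I^{[q]}\cap C)+C^{[q]}}{CI^{[q]}+C^{[q]}}.$$
Thus $N$ is free exactly when $I^{[q]}\cap C\subseteq CI^{[q]}+C^{[q]}$. Intersecting with $I^{[q]}$ and using (1.1), we see that this inclusion is equivalent to
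$$I^{[q]}\cap C\subseteq CI^{[q]}+(I\cap C)^{[q]}.$$
The opposite inclusion always holds. ∎

## 4. The socle count.

In this section, socles are taken over $P$.

**Proposition 4.1.** *Condition (b) holds if and only if $N$ is free over $A$.*

*Proof.* The socle degrees of $\overline N$ are those of $R/J^{[q]}$, increased by $s$. By Observation 1.5, condition (b) therefore says that
$$\dim_k(\operatorname{soc}\overline N)_j=\dim_k(\operatorname{soc}N)_j\quad\text{for all }j.\tag{4.2}$$

If $N$ is free, then (1.3) shows that $\mu$ maps $\overline N$ isomorphically onto $0:_NC$. This submodule has the same socle as $N$, so (4.2) holds.

Suppose that $N$ is not free. Write $N=U\oplus V$ as in Lemma 3.1, and let $\delta$ be the largest degree in which $\ker\mu$ is non-zero. We claim that, for each $j\ge\delta$, the map $\mu$ gives an exact sequence
$$0\to(\ker\mu)_j\to(\operatorname{soc}\overline N)_j\to(\operatorname{soc}N)_j\to0.\tag{4.3}$$
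The case $j=\delta$ shows that (4.2) fails, so the claim finishes the proof. There are two points to check.

First, *every $w\in(\operatorname{soc}N)_j$ is in the image of $\mu$.* By (3.2), the $A$-module $V$ is generated in degrees at most $\delta-s$. It is also killed by $A_{\ge s}=k\tau$. Hence $V_j=0$, and $w\in U$. Since $\mathfrak m_Aw=0$, we get $w\in\tau U$ from (1.3).

Second, *if $v\in\overline N_j$ and $\mu(v)\in\operatorname{soc}N$, then $v\in\operatorname{soc}\overline N$.* Indeed, each $x_iv$ lies in $\ker\mu$ and has degree greater than $\delta$, so it is zero.

The second point, applied when $\mu(v)=0$, gives $(\ker\mu)_j\subseteq\operatorname{soc}\overline N$. The two points together give surjectivity in (4.3). ∎

This completes the proof of the Theorem.

## 5. Two consequences of the argument.

We refer to statements in [6] by their numbers in the arXiv version of June 2006. There the main implication is recorded as Theorem 1.8, whose conclusion is the vanishing of a Tor module. It is contained in the next result. Let ${}^{\phi}R$ denote $R$, viewed as an $R$-algebra by $r\mapsto r^q$.

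**Corollary 5.1.** *Conditions (a)–(e) are equivalent to $\operatorname{Tor}_1^R(S,{}^{\phi}R)=0$.*

*Proof.* Let $\mathbb G$ be an $R$-free resolution of $S$. By Observation 1.4, $F(\mathbb G)$ is an $A$-free resolution of $N$. Moreover, $F(\mathbb G)\otimes_Ak=\mathbb G\otimes_R{}^{\phi}R$. Thus $\operatorname{Tor}_1^R(S,{}^{\phi}R)\cong\operatorname{Tor}_1^A(N,k)$. ∎

The socle count also shows how the formula in (b) fails when the projective dimension is infinite.

**Corollary 5.2.** *If $\operatorname{pd}_RS=\infty$, then there is an integer $D$ with the following properties. The lists*
$$\{\text{socle degrees of }R/J^{[q]}\}\quad\text{and}\quad\{qd_i-(q-1)a\}$$
*contain each integer greater than $D$ equally often, and the first list contains $D$ more often than the second.*

*Proof.* The module $N$ is not free, by Proposition 2.2. Take $D=\delta-s$ and use (4.3) and Observation 1.5. ∎

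In particular, whether or not $\operatorname{pd}_RS$ is finite, the largest socle degree of $R/J^{[q]}$ is at least $q\max_i d_i-(q-1)a$. This recovers the complete intersection case of [6, Proposition 6.1].
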